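\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\centerline{\large\bf Spectral Synthesis and Wiener's Tauberian Theorem}
\centerline{\large\bf on Flag Varieties over Infinite Fields}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be the group of rational points of a connected reductive group over an arbitrary infinite field, regarded as a discrete group. Let $B$ be a minimal parabolic subgroup and $r$ the relative semisimple rank. We classify the closed invariant subspaces of $\ell^1(G/B)$ and the weak$^*$ closed invariant subspaces of $\ell^\infty(G/B)$. The latter are exactly the sums of spaces $\ell^\infty(G/P)$ with $P\supset B$ parabolic. In particular, $\ell^1(G/B)$ is a multiplicity free $\ell^1(G)$-module of length $2^r$, the summable Steinberg module is simple, and a summable function generates $\ell^1(G/B)$ if and only if its sum is nonzero.
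\end{abstract}

\section{Introduction}
Let a group $G$ act on a set $X$. Two basic problems of harmonic analysis are to decide when the translates of a summable function span a dense subspace of $\ell^1(X)$ (the Tauberian problem), and to describe all closed invariant subspaces of $\ell^1(X)$ (the problem of spectral synthesis). Dually, one asks for the bounded solutions $f$ of systems of equations
\begin{equation}\label{eq}
\sum_{x\in X}\xi(x)f(gx)=0\quad\mbox{for all }g\in G,
\end{equation}
where $\xi\in\ell^1(X)$. For $G=X=\mathbb{Z}$ the first problem was solved by Wiener \cite{Wi}, while Malliavin \cite{Mal} showed that a closed invariant subspace is not determined by its spectrum. For $SL_2(\mathbb{R})$ with its Haar measure, even the analogue of Wiener's theorem fails \cite{EM}.

When $X=G/B$ is the flag variety of a reductive group of relative semisimple rank $r$, several other spaces of functions are well understood. Over a finite field the decomposition is governed by the Hecke algebra. Over a $p$-adic field the locally constant functions form a module of length $2^r$, by a theorem of Casselman (see \cite[X.4]{BW}). Over any infinite field $\ell^2(X)$ is irreducible, by Mackey's criterion \cite{Mac}.

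The closest earlier work concerns finitely supported functions. Over $\bar{\mathbb{F}}_q$, Xi \cite{X} defined $2^r$ subquotients of this module, and Xi and Yang \cite{Y} proved that the Steinberg module is irreducible. Chen and Dong \cite{CD1,CD2} proved the irreducibility of all the subquotients, and Dong \cite{D} extended this to algebraically closed fields. Putman and Snowden \cite{PS} proved that the Steinberg module is irreducible over every infinite field. These theorems do not answer the two problems above, because a closed invariant subspace need not a priori contain any nonzero function of finite support. On $\mathbb{Z}$, for example, the functions whose Fourier transform vanishes on a given arc form such a subspace. To our knowledge, the two problems have not been treated before for flag varieties over discrete infinite fields.

We solve both problems, for all reductive groups over all infinite fields. Every closed invariant subspace of $\ell^1(G/B)$ is generated by some of Xi's alternating sums $\eta_J$. Equivalently, the bounded solutions of any system (\ref{eq}) are the sums of bounded functions pulled back from certain partial flag varieties. The proof has three steps. (1) Two triangular bases show that the expected subspaces are closed and have $B$-stable complements. (2) A recurrence property of additive characters shows that every nonzero weak$^*$ closed $B$-stable subspace of $\ell^\infty(G/B)$ contains a nonzero function which is constant on Bruhat cells. (3) Limits along panels make the $0$-Hecke monoid act on such functions, and this action produces the indicator function of a residue.

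The bases in step (1) come from the shelling of a building \cite{Bj}, and one of them is used in \cite[Proposition 3.2]{CD1}. The technique of first finding a fixed vector and then moving it to a generator by rank one operators appears in the algebraic setting in \cite{CD1}. Step (2) is an analytic counterpart of the results on torus-stable ideals in \cite{Y} and \cite{PS}, and the use of the Chevalley--Warning theorem for such a purpose is due to \cite{PS}.

Section 2 fixes the notation and collects standard facts. Section 3 contains the main theorem, its proof and its consequences. In Section 4 we show that the Tauberian theorem holds with constants independent of the field, and so persists over large finite fields. Section 5 lists some remaining questions.

\section{Notation and Preliminaries}
Let $k$ be an infinite field and ${\bf G}$ a connected reductive group over $k$. Fix a maximal split torus ${\bf S}$ and a minimal parabolic $k$-subgroup ${\bf B}\supset{\bf S}$, with unipotent radical ${\bf U}$. We write $G,B,U$ for the groups of $k$-points. Let $W$ be the relative Weyl group, with simple reflections $s_i$ $(i\in I)$ and length function $|w|$, and put $r=|I|$. For $J\subset I$ put $J'=I\setminus J$, and let $W_J\subset W$ and $P_J\subset G$ be the standard parabolic subgroups. The longest element of $W_J$ is $w_J$. For $w\in W$, let $\dot w\in G$ be a representative and set $R(w)=\{i\in I\mid ws_i<w\}$.

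Let $X=G/B$, with base point $o=B$, and write $wo=\dot wo$. The points $wo$ are fixed by ${\bf S}(k)$ and represent the $U$-orbits on $X$. Define $\delta(gB,hB)=w$ if $g^{-1}h\in B\dot wB$. For $x\in X$ we abbreviate
$$|x|=|\delta(o,x)|,\qquad R(x)=R(\delta(o,x)).$$
The fibres of $X\to G/P_J$ are the {\it $J$-residues}, and the $\{i\}$-residues are the {\it $i$-panels}. Every panel is infinite, since $k$ is. By \cite{BT}, $X$ is the set of chambers of a building, so the following lemma holds (see \cite[Chapter 5]{AB}).

\begin{Lem}\label{building}
Let $x\in X$ and $w=\delta(o,x)$.

\noindent $(1)$ All chambers $c$ in the $i$-panel of $o$, with one exception, satisfy $\delta(c,x)=\max(w,s_iw)$.

\noindent $(2)$ If $w=w_1w_2$ and $|w|=|w_1|+|w_2|$, there is a unique $y\in X$ with $\delta(o,y)=w_1$ and $\delta(y,x)=w_2$.

\noindent $(3)$ If $R(x)\cap J=\emptyset$, every chamber $y\neq x$ in the $J$-residue of $x$ satisfies $|y|>|x|$.
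\end{Lem}

The Demazure product is the associative product $*$ on $W$ with $s_i*w=\max(w,s_iw)$ and $w*s_i=\max(w,ws_i)$; see \cite{N}. One has $v*w=vw$ whenever $|vw|=|v|+|w|$.

All functions are complex valued. Let $[x]\in\ell^1(X)$ be the point mass at $x$, and pair $\ell^1(X)$ with $\ell^\infty(X)$ by $\langle\xi,f\rangle=\sum_x\xi(x)f(x)$. On bounded subsets of $\ell^\infty(X)$, weak$^*$ convergence is pointwise convergence. The group $G$ acts isometrically on both spaces, and $\ell^1(X)$ is a module over the Banach algebra $\ell^1(G)$. For $J\subset I$ set
$$\eta_J=\sum_{w\in W_J}(-1)^{|w|}[wo],\qquad M_J=\ell^1(G)\eta_J,\qquad V_J=\ell^\infty(G/P_{J'}).$$
Here $V_J$ is regarded as the space of bounded functions on $X$ which are constant on $J'$-residues. If $K\subset J$, then
\begin{equation}\label{coset}
\eta_J=\sum_v(-1)^{|v|}\dot v\eta_K,
\end{equation}
where $v$ runs over the shortest representatives of $W_J/W_K$. Thus $M_J\subset M_K$, while $V_K\subset V_J$. Moreover
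\begin{equation}\label{orth}
\langle M_J,V_K\rangle=0\quad\mbox{if }J\not\subset K,
\end{equation}
because for $i\in J\setminus K$ the chambers $wo$ and $ws_io$ lie in the same $K'$-residue.

A family $\cF$ of subsets of $I$ is an {\it upper set} if it is closed under passing to larger subsets. For such a family, possibly empty, define
$$M(\cF)=\sum_{J\in\cF}M_J,\qquad V(\cF)=\sum_{J\notin\cF}V_J,\qquad X(\cF)=\{x\in X\mid R(x)\in\cF\}.$$
No closures are taken in these sums. As in \cite{X}, we put
$$E_J=M_J\Big/\sum_{K\supsetneq J}M_K.$$

\begin{Lem}[{cf. \cite[3.17, 3.18]{BT}}]\label{filtration}
There are a cocharacter $\lambda$ of ${\bf S}$ and subgroups $U=U_1\supset U_2\supset\cdots\supset U_{d+1}=1$, normalized by $\lambda(k^\times)$, with the following properties. One has $[U,U_m]\subset U_{m+1}$, and $U_m/U_{m+1}$ is a $k$-vector space on which conjugation by $\lambda(t)$ is multiplication by $t^m$.
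\end{Lem}
\begin{proof}
Choose $\lambda$ positive on the relative positive roots, and choose a maximal $k$-torus containing ${\bf S}$. Over a separable closure $k_s$, let ${\bf U}_m$ be generated by the absolute root groups with $\langle\alpha,\lambda\rangle\geq m$. The commutator relations give the assertions over $k_s$. The Galois group preserves the filtration and acts semilinearly on its quotients. These quotients therefore have trivial $H^1$, and we obtain the lemma by taking invariants.
\end{proof}

\begin{Lem}\label{recurrence}
Let $A$ be a $k$-vector space, $\chi$ a unitary character of its additive group, and $m\geq1$. Then the trivial character lies in the pointwise closure of the set of characters $a\mapsto\chi(t^ma)$, $t\in k^\times$.
\end{Lem}
\begin{proof}
Fix $a_1,\dots,a_n\in A$. Suppose that $\operatorname{char}k=0$. For a positive integer $t$ we have $\chi(t^ma_j)=\chi(a_j)^{t^m}$. It is a classical consequence of Weyl's equidistribution theorem \cite{We} that these $n$ numbers can be made simultaneously as close to $1$ as we wish.

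Suppose that $\operatorname{char}k=p>0$. Then $\chi=\exp(2\pi\sqrt{-1}\,\psi/p)$ for an $\mathbb{F}_p$-linear map $\psi:A\to\mathbb{F}_p$. Choose $t_1,\dots,t_N\in k$ linearly independent over $\mathbb{F}_p$, with $N>mn$. The $n$ functions
$$(z_1,\dots,z_N)\mapsto\psi\big((z_1t_1+\cdots+z_Nt_N)^ma_j\big)$$
on $\mathbb{F}_p^N$ are given by forms of degree $m$. By the Chevalley--Warning theorem they have a common nontrivial zero. This gives $t\neq0$ with $\chi(t^ma_j)=1$ for all $j$.
\end{proof}

Lemma \ref{recurrence} is false over a finite field, where the orbit of a nontrivial character is closed. This lemma and the infinitude of panels account for the difference between the next theorem and the finite case.

\section{The proof of the main theorem}

\begin{Thm}\label{main}
Let ${\bf G}$ be a connected reductive group over an infinite field.

\noindent $(1)$ The map $\cF\mapsto V(\cF)$ is a bijection from the upper sets onto the weak$^*$ closed $G$-stable subspaces of $\ell^\infty(X)$.

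\noindent $(2)$ The map $\cF\mapsto M(\cF)$ is a bijection from the upper sets onto the closed $G$-stable subspaces of $\ell^1(X)$.

\noindent $(3)$ Every $\ell^1(G)$-submodule of $\ell^1(X)$ is closed. The modules $E_J$ $(J\subset I)$ are simple and pairwise non-isomorphic, and they are the $2^r$ composition factors of $\ell^1(X)$.
\end{Thm}

We begin with the two bases. Let $x=uwo$ with $u\in U$ and $w\in W$, and let $J=R(x)$. Define
$$\eta_x=u\dot w\eta_J=\sum_{v\in W_J}(-1)^{|v|}[uwvo]\in M_J,$$
and let $e_x\in V_J$ be the indicator function of the $J'$-residue of $x$.

Since $w$ is the longest element of $wW_J$, we have $|wv|=|w|-|v|$ for $v\in W_J$. By Lemma \ref{building} (2), $uwvo$ is the unique chamber $y$ with $\delta(o,y)=wv$ and $\delta(y,x)=v^{-1}$. Hence $\eta_x$ depends only on $x$, and
\begin{equation}\label{equiv}
b\eta_x=\eta_{bx}\quad(b\in B).
\end{equation}
The function $\eta_x-[x]$ is supported on chambers of length less than $|x|$. By Lemma \ref{building} (3), $e_x-[x]$ is supported on chambers of length greater than $|x|$. Therefore
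\begin{equation}\label{tri}
\langle\eta_x,e_x\rangle=1,\qquad\langle\eta_x,e_y\rangle=0\quad\mbox{if }x\neq y\mbox{ and }|x|\leq|y|.
\end{equation}

Define operators $T$ on $\ell^1(X)$ and $S$ on $\ell^\infty(X)$ by
$$Tb=\sum_xb(x)\eta_x,\qquad Sa=\sum_ya(y)e_y.$$
Clearly $\|T\|\leq|W|$. For fixed $J$, the functions $e_y$ with $R(y)=J$ have disjoint supports, again by Lemma \ref{building} (3). So the second sum is finite at each point, and $\|S\|\leq2^r$. Since lengths are bounded, $T-1$ and $S-1$ are nilpotent. Thus $T$ and $S$ have bounded inverses.

\begin{Prop}\label{basis}
Let $\cF$ be an upper set. Then
\begin{align*}
M(\cF)&=T\ell^1(X(\cF))=\{\xi\in\ell^1(X)\mid\langle\xi,V(\cF)\rangle=0\},\\
V(\cF)&=\{f\in\ell^\infty(X)\mid\langle\eta_x,f\rangle=0\mbox{ for all }x\in X(\cF)\}.
\end{align*}
In particular $M(\cF)$ is closed, $V(\cF)$ is weak$^*$ closed, and each is the annihilator of the other.
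\end{Prop}
\begin{proof}
We have $T\ell^1(X(\cF))\subset M(\cF)$ by definition, and $\langle M(\cF),V(\cF)\rangle=0$ by (\ref{orth}). In particular
\begin{equation}\label{block}
\langle\eta_x,e_y\rangle=0\quad\mbox{for }x\in X(\cF),\ y\notin X(\cF).
\end{equation}

Let $\xi=Tb$ annihilate $V(\cF)$. Suppose that $b(y)\neq0$ for some $y\notin X(\cF)$, and take such a $y$ of maximal length. By (\ref{tri}) and (\ref{block}) we get $\langle\xi,e_y\rangle=b(y)\neq0$, although $e_y\in V(\cF)$. So $b$ is supported on $X(\cF)$, which proves the first line.

Let $f=Sa$ be annihilated by all $\eta_x$ with $x\in X(\cF)$. Suppose that $a(x)\neq0$ for some $x\in X(\cF)$, and take such an $x$ of minimal length. By (\ref{tri}) and (\ref{block}) we get $\langle\eta_x,f\rangle=a(x)\neq0$, a contradiction. Hence
$$f=\sum_{J\notin\cF}\ \sum_{R(y)=J}a(y)e_y.$$
The inner sum lies in $V_J$, which proves the second line.
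\end{proof}

We identify a function $\varphi$ on $W$ with the function $x\mapsto\varphi(\delta(o,x))$ on $X$. The functions obtained in this way are exactly the $U$-fixed ones. For $w\in W$ define
$$(\pi_w\varphi)(y)=\varphi(w*y)\quad(y\in W),$$
and write $\pi_i=\pi_{s_i}$. Then $\pi_i\pi_w=\pi_{w*s_i}$. In particular $\pi_w=\pi_{i_n}\cdots\pi_{i_1}$ for a reduced expression $w=s_{i_1}\cdots s_{i_n}$.

\begin{Lem}\label{pi}
If $V\subset\ell^\infty(X)$ is weak$^*$ closed and $G$-stable, then $V^U$ is stable under all $\pi_w$.
\end{Lem}
\begin{proof}
Let $\varphi\in V^U$ and $i\in I$. Choose distinct chambers $c_1,c_2,\dots$ in the $i$-panel of $o$. The functions $x\mapsto\varphi(\delta(c_n,x))$ are translates of $\varphi$, so they lie in $V$ and are uniformly bounded. By Lemma \ref{building} (1) they converge pointwise to $\pi_i\varphi$. Hence $\pi_i\varphi\in V^U$.
\end{proof}

The theorem rests on two claims.

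\medskip
\noindent{\bf Claim 1.} {\it Every nonzero weak$^*$ closed $B$-stable subspace $V$ of $\ell^\infty(X)$ satisfies $V^U\neq0$.}

\medskip
\noindent{\bf Claim 2.} {\it Let $\cF$ be an upper set, and let $V\supset V(\cF)$ be weak$^*$ closed and $G$-stable. If $V^U\not\subset V(\cF)$, then $V_J\subset V$ for some $J\in\cF$.}

\medskip
\noindent{\it Proof of Claim 1.}
We show by descending induction on $m$ that $V^{U_m}\neq0$, in the notation of Lemma \ref{filtration}. Suppose that $H=V^{U_{m+1}}$ is nonzero. This space is weak$^*$ closed and stable under $U$ and $\lambda(k^\times)$. The vector space $A=U_m/U_{m+1}$ acts on $H$, and this action commutes with that of $U$. Consider
$$\Omega=\Big\{f\in H\ \Big|\ \|f\|_\infty\leq1,\ \max_{w\in W}|f(wo)|\geq\tfrac12\Big\}.$$
Since $W$ is finite, $\Omega$ is weak$^*$ compact. It does not contain $0$, and it is stable under $\lambda(k^\times)$. Every $f\in H$ of norm one has a $U$-translate in $\Omega$, because every $U$-orbit on $X$ contains one of the points $wo$.

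Let $H'$ be a nonzero weak$^*$ closed $U$-stable subspace of $H$, and let $a\in A$. Then $a$ is an invertible isometry of the Banach space $H'$. A boundary point $z$ of its spectrum has modulus one and is an approximate eigenvalue. So there are $f_n\in H'$ of norm one with $\|af_n-zf_n\|_\infty\to0$. As $a$ commutes with $U$, we may translate each $f_n$ into $\Omega$. A weak$^*$ cluster point $f$ of the sequence then lies in $\Omega\cap H'$ and satisfies $af=zf$.

The $z$-eigenspace of $a$ in $H'$ is thus again nonzero, weak$^*$ closed and $U$-stable. Repeating the argument, we see that any finitely many elements of $A$ have a common eigenvector in $\Omega$. Let $\mathbb{T}$ be the unit circle. By the finite intersection property, the compact set
$$\Sigma=\{(f,\chi)\in\Omega\times\mathbb{T}^A\mid af=\chi(a)f\mbox{ for all }a\in A\}$$
is nonempty.

If $(f,\chi)\in\Sigma$, then $\chi$ is a character, and for $t\in k^\times$ we have
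$$a\,\lambda(t)^{-1}f=\chi(t^ma)\,\lambda(t)^{-1}f.$$
So the projection of $\Sigma$ to $\mathbb{T}^A$ is a closed set containing all the characters $a\mapsto\chi(t^ma)$. By Lemma \ref{recurrence} it contains the trivial character. Hence $V^{U_m}\neq0$. \qed

\medskip
\noindent{\it Proof of Claim 2.}
Take $\varphi_0\in V^U\setminus V(\cF)$. Choose $w$ of maximal length such that $\varphi=\pi_w\varphi_0\notin V(\cF)$, and put $J=I\setminus R(w)$. By Lemma \ref{pi}, $\varphi\in V^U$. The relation $\pi_i\pi_w=\pi_{w*s_i}$ gives
$$\pi_i\varphi=\varphi\quad(i\in J'),\qquad\pi_i\varphi\in V(\cF)\quad(i\in J).$$
Let $\theta$ be the indicator function of $W_{J'}$. By Proposition \ref{basis}, Lemma \ref{pi} also applies to $V(\cF)$. Hence
\begin{equation}\label{eigen}
\pi_v\varphi\equiv\theta(v)\varphi\pmod{V(\cF)}\quad\mbox{for all }v\in W.
\end{equation}
We shall show that $J\in\cF$ and that $\varphi$ is congruent to a nonzero multiple of $\theta$.

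Let $K\in\cF$, and let $v$ be the shortest element of $vW_K$. Then $v*y=vy$ for $y\in W_K$. Put $c_K=\langle\eta_K,\varphi\rangle$. Since $\eta_K$ annihilates $V(\cF)$, (\ref{eigen}) gives
\begin{equation}\label{pair}
\langle\dot v\eta_K,\varphi\rangle=\langle\eta_K,\pi_v\varphi\rangle=\theta(v)c_K.
\end{equation}
Each $\eta_x$ with $x\in X(\cF)$ has the form $\pm u\dot v\eta_K$, with $u\in U$ and with $K,v$ as above. As $\varphi$ is $U$-fixed and not in $V(\cF)$, Proposition \ref{basis} shows that $c_K\neq0$ for some $K\in\cF$.

If $K\not\subset J$, choose $i\in K\cap J'$. Then $\varphi=\pi_i\varphi$ satisfies $\varphi(s_iy)=\varphi(y)$, so $c_K=0$. It follows that some member of $\cF$ is contained in $J$, and therefore $J\in\cF$.

If $K\in\cF$ and $K\subset J$, then (\ref{coset}) and (\ref{pair}) give $c_J=c_K$, because $W_J\cap W_{J'}=\{1\}$. Thus $c_J\neq0$, and for all $K,v$ as above,
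$$
\langle\dot v\eta_K,\varphi\rangle=\begin{cases}c_J\,\theta(v)&\mbox{if }K\subset J,\\0&\mbox{otherwise.}\end{cases}
$$
On the other hand $\theta(vy)=\theta(v)\theta(y)$ for $y\in W_K$, since the lengths add. Hence
$$
\langle\dot v\eta_K,\theta\rangle=\theta(v)\sum_{y\in W_{K\cap J'}}(-1)^{|y|}=\begin{cases}\theta(v)&\mbox{if }K\subset J,\\0&\mbox{otherwise.}\end{cases}
$$
So $\varphi-c_J\theta$ is annihilated by all $\eta_x$ with $x\in X(\cF)$. By Proposition \ref{basis} it lies in $V(\cF)$, and therefore $\theta\in V$.

As a function on $X$, $\theta$ is the indicator function of the $J'$-residue of $o$. Its translates span a weak$^*$ dense subspace of $V_J$, so $V_J\subset V$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
(1) Let $V$ be weak$^*$ closed and $G$-stable. Then $\cF=\{J\mid V_J\not\subset V\}$ is an upper set, and $V(\cF)\subset V$. Put
$$V'=\{f\in V\mid\langle\eta_x,f\rangle=0\mbox{ for all }x\notin X(\cF)\}.$$
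This space is weak$^*$ closed, and it is $B$-stable by (\ref{equiv}). The adjoint of $T$ is the bijection of $\ell^\infty(X)$ given by $(T^*f)(x)=\langle\eta_x,f\rangle$. By Proposition \ref{basis}, it maps $V(\cF)$ onto the space of all bounded functions vanishing on $X(\cF)$. Consequently
$$V=V(\cF)\oplus V'.$$
If $V'\neq0$, then Claim 1 gives $V^U\not\subset V(\cF)$, and Claim 2 contradicts the definition of $\cF$. Hence $V=V(\cF)$.

Since $R(w_J)=J$, distinct upper sets give distinct sets $X(\cF)$. By Proposition \ref{basis} they give distinct spaces $M(\cF)$, and hence distinct spaces $V(\cF)$.

(2) This follows from (1), Proposition \ref{basis} and the Hahn--Banach theorem.

(3) Let $N$ be an $\ell^1(G)$-submodule. By (2) its closure is some $M(\cF)$. The map
$$\ell^1(G)^{\cF}\to M(\cF),\qquad(\mu_J)\mapsto\sum_{J\in\cF}\mu_J\eta_J,$$
is a bounded surjection of Banach spaces. Surjectivity is an open condition in the operator norm, so the map stays surjective when each $\eta_J$ is replaced by a sufficiently close element of $N$. Thus $N=M(\cF)$.

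The lattice of submodules is therefore the lattice of upper sets, and each $E_J$ is simple. A maximal chain of upper sets adds the subsets $J$ one at a time. The factor obtained by adding $J$ is a nonzero quotient of $E_J$, so it is $E_J$.

It remains to distinguish these modules. By Proposition \ref{basis} and (\ref{equiv}), $T$ induces an isomorphism of $B$-modules
$$\ell^1(\{x\in X\mid R(x)=K\})\cong E_K.$$
Let $N_J$ be the group of $k$-points of the unipotent radical of the standard parabolic subgroup of type $J$. It fixes $\eta_J$, so $E_J$ has a nonzero $N_J$-fixed vector. If $E_J\cong E_K$, it follows that some $x=uwo$ with $R(w)=K$ has a finite $N_J$-orbit. As $U$ normalizes $N_J$, the orbit of $wo$ is finite too.

If $w\notin W_J$, there is a positive relative root $\alpha$ outside the subsystem of type $J$ with $w^{-1}\alpha<0$. Its root group is an infinite subgroup of $N_J$ which meets the stabilizer of $wo$ trivially, a contradiction. So $w\in W_J$ and $K\subset J$. By symmetry $K=J$. \qed

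\medskip
In particular the summable Steinberg module $E_I=M_I$, which consists of the summable functions with sum zero on every panel, is a simple $\ell^1(G)$-module. We now turn to the equations (\ref{eq}). For $\xi\in\ell^1(X)$, let $\cF_\xi$ be the family of those $J$ for which $\xi$ has nonzero sum on at least one $J'$-residue.

\begin{Cor}\label{tauber}
For every $\xi\in\ell^1(X)$ we have $\ell^1(G)\xi=M(\cF_\xi)$. In particular, the following are equivalent:

\noindent $(1)$ the translates of $\xi$ span a dense subspace of $\ell^1(X)$;

\noindent $(2)$ $\mu\xi=[o]$ for some $\mu\in\ell^1(G)$;

\noindent $(3)$ $\sum_x\xi(x)\neq0$.
\end{Cor}
\begin{proof}
We have $J\in\cF_\xi$ if and only if $\langle\xi,V_J\rangle\neq0$. So $\cF_\xi$ is an upper set, and by Proposition \ref{basis}, $\xi\in M(\cF)$ if and only if $\cF_\xi\subset\cF$. The first assertion now follows from Theorem \ref{main}. Each of (1), (2) and (3) says that $\emptyset\in\cF_\xi$.
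\end{proof}

\begin{Cor}\label{stable}
Let $\xi\in\ell^1(X)$. The bounded solutions of $(\ref{eq})$ form the space $V(\cF_\xi)$. Moreover there is a constant $C$ such that every $f\in\ell^\infty(X)$ satisfies
$$\operatorname{dist}(f,V(\cF_\xi))\leq C\sup_{g\in G}\Big|\sum_x\xi(x)f(gx)\Big|.$$
\end{Cor}
\begin{proof}
The solutions form the annihilator of $\ell^1(G)\xi=M(\cF_\xi)$, which is $V(\cF_\xi)$. The distance on the left is the norm of $f$ as a functional on $M(\cF_\xi)$. By the open mapping theorem there is a $C$ such that every element of the unit ball of $M(\cF_\xi)$ has the form $\mu\xi$ with $\|\mu\|_1\leq C$. The inequality follows.
\end{proof}

\begin{Cor}
Let $P$ be a maximal proper parabolic subgroup, so that $G/P$ is, for example, a Grassmannian. A bounded function on $G/P$ which satisfies $(\ref{eq})$ for one nonzero $\xi\in\ell^1(G/P)$ is constant.
\end{Cor}
\begin{proof}
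We have $\ell^\infty(G/P)=V_{\{i\}}$ for some $i$. The solutions form a proper weak$^*$ closed $G$-stable subspace of it. By Theorem \ref{main}, the only such subspaces are $0$ and the space $V_\emptyset$ of constants.
\end{proof}

\section{Uniformity in the field}
In this section ${\bf G}$ is a split reductive group scheme over $\mathbb{Z}$, with Borel subgroup ${\bf B}$. For any field $k$, finite or infinite, we put $X_k={\bf G}(k)/{\bf B}(k)$.

Corollary \ref{tauber} fails over $\mathbb{F}_q$ when $r>0$, since a constant function generates only a line. However, it holds over all large fields once the coefficients of $\xi$ are fixed. The norm of $\mu$ is then bounded independently of the field and of the points which carry the coefficients.

\begin{Prop}\label{uniform}
Let $(a_n)_{n\geq1}$ be an absolutely summable sequence with nonzero sum. There are constants $C$ and $q_0$, depending only on ${\bf G}$ and $(a_n)$, with the following property. For every field $k$ with at least $q_0$ elements and all $x_1,x_2,\ldots\in X_k$, there is $\mu\in\ell^1({\bf G}(k))$ such that
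$$\|\mu\|_1\leq C,\qquad\mu\sum_na_n[x_n]=[o].$$
\end{Prop}
\begin{proof}
It suffices to find $C_0$ and $q_0$ such that, under the same hypotheses,
\begin{equation}\label{lower}
\|f\|_\infty\leq C_0\sup_{g\in{\bf G}(k)}\Big|\sum_na_nf(gx_n)\Big|\quad\mbox{for all }f\in\ell^\infty(X_k).
\end{equation}
Indeed, (\ref{lower}) says that the adjoint of $\mu\mapsto\mu\sum_na_n[x_n]$ is bounded below by $1/C_0$. By \cite[Theorem 4.13]{R}, any $C>C_0$ then works.

Suppose that there are no such constants. For each $j\geq1$ we find a field $k_j$ with at least $j$ elements, points $x_{n,j}\in X_{k_j}$, and a function $f_j$ of norm one, such that
$$\Big|\sum_na_nf_j(gx_{n,j})\Big|\leq1/j\quad\mbox{for all }g\in{\bf G}(k_j).$$
Let $k$ be the ultraproduct of the $k_j$ along a nonprincipal ultrafilter $\omega$. It is an infinite field. Since ${\bf G}$ and ${\bf B}$ are affine of finite type over $\mathbb{Z}$, their groups of $k$-points are the ultraproducts of their groups of $k_j$-points. So $X_k$ is the ultraproduct of the $X_{k_j}$.

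Let $x_n\in X_k$ be the class of $(x_{n,j})_j$, and define $f\in\ell^\infty(X_k)$ by $f((y_j)_j)=\lim_\omega f_j(y_j)$. Then $\|f\|_\infty=1$. The series above converge uniformly in $j$ and $g$, so
$$\sum_na_nf(gx_n)=0\quad\mbox{for all }g\in{\bf G}(k).$$
As $\sum_na_n[x_n]$ has nonzero sum, this contradicts Corollary \ref{tauber}.
\end{proof}

\noindent{\bf Remark 4.2.} When $r>0$, the constant cannot be bounded in terms of $\sum_n|a_n|$ and $\sum_na_n$ alone. If $\xi$ is the uniform probability measure on $N$ distinct points, then $\|\mu\xi\|_\infty\leq\|\mu\|_1/N$. So $\mu\xi=[o]$ forces $\|\mu\|_1\geq N$.

\section{Further questions}
The arguments above leave the following questions open.

\smallskip
\noindent $\bullet$ The proof of Proposition \ref{uniform} gives no estimate. If $N$ of the $a_n$ equal $\pm1$ and the others vanish, how fast do $C$ and $q_0$ grow with $N$?

\smallskip
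\noindent $\bullet$ What are the closed submodules of the $\ell^1$-module induced from a bounded simple module of a Levi subgroup?

\smallskip
\noindent $\bullet$ Let $\Gamma$ be an $S$-arithmetic subgroup of $G$ of higher rank. Reduction modulo ideals gives further closed $\Gamma$-stable subspaces of $\ell^1(G/B)$. Can all closed $\Gamma$-stable subspaces be described by congruence conditions and partial flag varieties?

\smallskip
\noindent $\bullet$ For a Kac--Moody group the Weyl group is infinite, so $T-1$ need not be nilpotent and there are infinitely many $U$-orbits. What replaces Theorem \ref{main}?

\begin{thebibliography}{CD2}
\small

\bibitem[AB]{AB} P. Abramenko, K. S. Brown, {\it Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[Bj]{Bj} A. Bj\"orner, Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings, {\it Adv. Math.} 52 (1984), 173--212.

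\bibitem[BT]{BT} A. Borel, J. Tits, Groupes r\'eductifs, {\it Publ. Math. IH\'ES} 27 (1965), 55--151.

\bibitem[BW]{BW} A. Borel, N. Wallach, {\it Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[CD1]{CD1} X. Chen, J. Dong, The permutation module on flag varieties in cross characteristic, {\it Math. Z.} 293 (2019); arXiv:1707.02592.

\bibitem[CD2]{CD2} X. Chen, J. Dong, The decomposition of permutation module for infinite Chevalley groups, {\it Sci. China Math.} 64 (2021).

\bibitem[D]{D} J. Dong, The decomposition of permutation module for infinite Chevalley groups, II, arXiv preprint.

\bibitem[EM]{EM} L. Ehrenpreis, F. I. Mautner, Some properties of the Fourier transform on semi-simple Lie groups I, {\it Ann. of Math.} 61 (1955), 406--439.

\bibitem[Mac]{Mac} G. W. Mackey, On induced representations of groups, {\it Amer. J. Math.} 73 (1951), 576--592.

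\bibitem[Mal]{Mal} P. Malliavin, Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts, {\it Publ. Math. IH\'ES} 2 (1959).

\bibitem[N]{N} P. N. Norton, $0$-Hecke algebras, {\it J. Austral. Math. Soc. Ser. A} 27 (1979), 337--357.

\bibitem[PS]{PS} A. Putman, A. Snowden, The Steinberg representation is irreducible, {\it Duke Math. J.} 172 (2023), 775--808.

\bibitem[R]{R} W. Rudin, {\it Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem[We]{We} H. Weyl, \"Uber die Gleichverteilung von Zahlen mod. Eins, {\it Math. Ann.} 77 (1916), 313--352.

\bibitem[Wi]{Wi} N. Wiener, Tauberian theorems, {\it Ann. of Math.} 33 (1932), 1--100.

\bibitem[X]{X} N. Xi, Some infinite dimensional representations of reductive groups with Frobenius maps, {\it Sci. China Math.} 57 (2014), 1109--1120.

\bibitem[Y]{Y} R. Yang, Irreducibility of infinite dimensional Steinberg modules of reductive groups with Frobenius maps, {\it J. Algebra} 533 (2019).

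\end{thebibliography}

\end{document}
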